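\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\Cs}{\mathrm{C}^*}
\newcommand{\Csr}{\mathrm{C}^*_{\mathrm{r}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\Mult}{\mathcal{M}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\scal}[2]{\langle #1,#2\rangle}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
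\newtheorem*{theorema}{Theorem A}
\newtheorem*{theoremb}{Theorem B}
\newtheorem*{theoremc}{Theorem C}
\newtheorem*{theoremd}{Theorem D}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\title{Mackey's machine for real reductive groups\\ and a canonical Mackey embedding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that every unitary representation of a real reductive group $G$ is canonically a unitary representation of its Cartan motion group $G_0$, on the same Hilbert space. The translations of $G_0$ act through an explicit formula, and their spectral measure is a system of imprimitivity for $G$ itself. This gives an embedding of $\Cs(G_0)$ into the full group C*-algebra of $G$. Its construction involves no choices and no classification of representations, and it is characterized by equivariance and two normalization conditions. The embeddings known so far took values in the reduced C*-algebra and, beyond complex groups, depended on choices. We also obtain rescaling automorphisms of the full C*-algebra, and we turn the reduction of the unitary dual to real infinitesimal character into a family of Morita equivalences.
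\end{abstract}

\section*{Introduction}

Let $G$ be a real reductive group, with maximal compact subgroup $K$ and Cartan decomposition $\g=\fk\oplus\p$. The unitary representations of the motion group $G_0=K\ltimes\p$ are classified by Mackey's ``machine'' \cite{Mac58}. The translations commute, their joint spectral measure on $\p^*$ is a system of imprimitivity, and so every irreducible representation is induced from the stabilizer of a point. Mackey noticed that the representations of $G$ seem to be organized in the same way \cite{Mac75}. But his method has nothing to start from, because the operators by which $\p$ acts in a representation of $G$ do not commute.

We prove that these operators can be corrected, canonically, so that they do commute, and that the resulting spectral measure is covariant under all of $G$. Mackey's method then applies to $G$ as it does to $G_0$. We first recall what is known.

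\paragraph*{The Mackey bijection and the Mackey embedding.}
Mackey's analogy was made into a bijection between the unitary dual of $G_0$ and the tempered dual of $G$ by Higson for complex groups \cite{Hig}, and by Afgoustidis for real groups \cite{Afg}. Its algebraic side has recently been studied by Gaudillot-Estrada \cite{GE}. On the analytic side, the bijection is induced by an embedding $\Cs(G_0)\to\Csr(G)$, constructed by Higson and Rom\'an for complex groups \cite{HR} and by Clare, Higson and Rom\'an for real linear groups \cite{CHR}. The latter construction works on one component of the tempered dual at a time. It uses the Fourier description of $\Csr(G)$, normalized intertwining operators and $R$-groups, and it depends on choices.

Bradd, Higson and Yuncken \cite{BHY} found canonical embeddings between certain subquotients of the two algebras. Afgoustidis and Clare \cite{AC} proved that the embedding of \cite{CHR} is a stratified equivalence, and that it agrees with those of \cite{BHY} up to automorphisms $\mathscr{B}_I$ of the subquotients. They point out that in the construction of \cite{CHR} these automorphisms cannot in general be made trivial, and they leave open in what sense the embedding is unique. All these constructions of embeddings rest on explicit knowledge of the tempered dual, and do not apply to the full algebra $\Cs(G)$.

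\paragraph*{Our results.}
We work in Harish-Chandra's class, so nonlinear groups are allowed. An invariant bilinear form gives orthonormal bases $(X_j)$ of $\p$ and $(Y_l)$ of $\fk$, and identifies $\p^*$ with $\p$. Call a finite-dimensional representation $F$ of $G$ \emph{self-adjoint} if it has an inner product for which $K$ acts by unitary operators and $\p$ by Hermitian ones. If $\pi$ is an irreducible unitary representation of $G$ on $H_\pi$, the operator
\[
T_F=-i\sum_j d\pi(X_j)\otimes F(X_j)+i\sum_l d\pi(Y_l)\otimes F(Y_l)
\]
preserves each of the finite-dimensional $K$-isotypic subspaces of $H_\pi\otimes F$.

The space $\p$ is the cone over the visual boundary of $G/K$. It therefore carries a nonlinear action of $G$ extending the adjoint action of $K$ (Section~\ref{sec-cone}). We write $\nu(\pi)\in\p$ for the dominant representative of the imaginary part of the infinitesimal character of $\pi$, and $\Mult(\cdot)$ for multiplier algebras.

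\begin{theorema}
\begin{enumerate}[(a)]
\item For every irreducible unitary representation $\pi$ of $G$ there are unique bounded self-adjoint operators $Q_\pi(X)$ on $H_\pi$, linear in $X\in\p$, such that for every self-adjoint $F$
\[
\sum_j Q_\pi(X_j)\otimes F(X_j)=\lim_{t\to+\infty}\frac1{2t}\log\big(e^{tT_F}e^{tT_F^*}\big)
\]
on each $K$-isotypic subspace. These operators commute, and their joint spectrum is the $K$-orbit of $\nu(\pi)$.
\item On each $K$-type, $d\pi(X)-iQ_\pi(X)$ is bounded uniformly in $\pi$.
\item There is a nondegenerate $G$-equivariant morphism $m\colon C_0(\p)\to\Mult(\Cs(G))$ such that $\pi(m(\varphi))=\varphi(Q_\pi)$ for all $\pi$ and $\varphi$.
\end{enumerate}
\end{theorema}

We call the $Q_\pi(X)$ the \emph{momentum operators} of $\pi$. Since $\Cs(G_0)=C_0(\p)\rtimes K$, they give a Mackey embedding. Given a standard parabolic subgroup $P_I=M_IA_IN_I$, a unitary representation $\tau$ of $M_I$ and $\nu\in\fa_I$, write $\pi_{I,\tau,\nu}$ and $\varrho_{I,\tau,\nu}$ for the corresponding induced representations of $G$ and $G_0$. They act on the same Hilbert space. Write $q_s\colon C_c^\infty(G_0)\to\Cs(G)$ for the maps that come from the deformation of $G_0$ to $G$ (Section~\ref{sec-deformation}).

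\begin{theoremb}
\begin{enumerate}[(a)]
\item The morphism $m$ and the inclusion of $K$ in $G$ define an embedding
\[\alpha\colon\Cs(G_0)\longrightarrow\Cs(G),\]
whose composition $\alpha_{\mathrm r}$ with the quotient map onto $\Csr(G)$ is still injective. If $\tau$ is irreducible with real infinitesimal character and $\nu\in\fa_I$ is dominant, then $\pi_{I,\tau,\nu}\circ\alpha$ is equal, and not merely equivalent, to $\varrho_{I,\tau,\nu}$.
\item There is a continuous action $(\delta_t)_{t>0}$ of the multiplicative group on $\Cs(G)$, which descends to $\Csr(G)$, such that $\pi_{I,\tau,\nu}\circ\delta_t=\pi_{I,\tau,t\nu}$ for all $(I,\tau,\nu)$ as in \textup{(a)}.
\item For $f\in C_c^\infty(G_0)$ we have $\|q_s(f)-\delta_s(\alpha(f))\|\to0$ in $\Cs(G)$ as $s\to0$.
\end{enumerate}
\end{theoremb}

Part (a) says that the embeddings of \cite{BHY} fit together with no correcting automorphism, and that they extend to the whole unitary dual. Part (c) implies that $\alpha$ induces the Connes--Kasparov assembly map in $K$-theory.

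Equivariance under $G$ also gives an answer to the uniqueness question.

\begin{theoremc}
Let $\mathcal B$ be $\Cs(G)$ or $\Csr(G)$, and let $m'\colon C_0(\p)\to\Mult(\mathcal B)$ be a nondegenerate $G$-equivariant morphism. For an irreducible representation $\pi$ of $\mathcal B$, let $Q'_\pi(X)$ be the commuting self-adjoint operators defined by $\pi\circ m'$. Assume that
\begin{enumerate}[(i)]
\item their joint spectrum lies in the $K$-orbit of $\nu(\pi)$;
\item on each $K$-type, $d\pi(X)-iQ'_\pi(X)$ is bounded uniformly in $\pi$.
\end{enumerate}
Then $m'$ is the morphism induced by $m$.
\end{theoremc}

Finally we apply Mackey's machine to $G$. Let $L_I=M_IA_I$, and let $U_I$ be the set of dominant elements that are strictly positive on the simple roots outside $I$. Let $\Cs(G;U_I)$ be the ideal of $\Cs(G)$ whose spectrum is $\{\pi:\nu(\pi)\in U_I\}$, and define $\Cs(L_I;U_I)$ likewise.

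\begin{theoremd}
For every $I$, the algebras $\Cs(L_I;U_I)$ and $\Cs(G;U_I)$ are Morita equivalent. The resulting homeomorphism between their spectra is unitary parabolic induction from $P_I$.
\end{theoremd}

The bijection underlying Theorem D amounts to the reduction of the unitary dual to real infinitesimal character, due to Knapp and Vogan (\cite[Theorem 16.10]{Kn86}, \cite[Corollary 3.5]{Vog}). We recover that result without using it. What Theorem D adds is the structure of $\Cs(G)$, and hence the Fell topology, across the walls of the dominant chamber.

\paragraph*{Origin of the ideas.}
The existence of the limit in Theorem A for a single matrix is Nayak's refinement of a theorem of Yamamoto \cite{Nay}; Huang and Tam extended it to semisimple groups \cite{HT}. For a matrix in $\g$, the limit is the asymptotic velocity in $G/K$ of the corresponding one-parameter subgroup. We apply it to the operator-valued matrix $T_F$, whose eigenvalues are controlled by the classical technique of tensoring with finite-dimensional representations \cite{Kos}. Rescaling automorphisms of $\Csr(G)$ were introduced in \cite{HR,CHR}, where the embedding is defined from them by a limit like that in Theorem B(c). Here the embedding comes first.

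Theorem A needs only two substantial facts from representation theory: Casselman's embedding theorem and a statement about intertwining operators in real rank one. The Mackey \emph{bijection} needs, in addition, Vogan's theorem on lowest $K$-types, of which we give no new proof.

\paragraph*{Organization of the paper.}
Section~\ref{sec-prelim} contains the preliminaries. The momentum operators are constructed in Section~\ref{sec-momentum}. Section~\ref{sec-embedding} completes the proof of Theorem A and proves Theorem B. Theorems D and C are proved in Section~\ref{sec-machine}. In Section~\ref{sec-remarks} we return to the Mackey bijection and answer a second question from \cite{AC}.

\section{Principal series, the boundary cone, and a matrix limit}\label{sec-prelim}

\subsection{Structure theory and principal series}

Throughout, $G$ is a group in Harish-Chandra's class, with Cartan involution $\theta$; see \cite[Chapter VII]{Kn02}. This includes the real points of connected reductive groups and their finite covers. Fix a $G$-invariant and $\theta$-invariant symmetric bilinear form $\scal{\cdot}{\cdot}$ on $\g$, positive definite on $\p$ and negative definite on $\fk$, and extend it complex-bilinearly. The basis $(Y_l)$ of $\fk$ is orthonormal for the opposite of this form. The Casimir element is $\Omega=\sum X_j^2-\sum Y_l^2$. We write $k\xi$ for the adjoint action of $k\in K$ on $\xi\in\p$.

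Fix an Iwasawa decomposition $G=KAN$, written $g=\kappa(g)e^{H(g)}n(g)$. Let $M$ be the centralizer of $\fa$ in $K$, let $W$ be the Weyl group and let $S\subset\fa$ be the set of simple restricted roots. Every $K$-orbit in $\p$ contains exactly one dominant element of $\fa$.

For $I\subset S$ we have the standard parabolic subgroup $P_I=L_IN_I=M_IA_IN_I$, and we set $K_I=K\cap L_I$. The group $L_I$ is again in Harish-Chandra's class, with simple roots $I$. Let $\fa_{I,+}$ be the set of dominant $\nu$ such that $I$ is exactly the set of simple roots orthogonal to $\nu$. The stabilizer in $K$ of such a $\nu$ is $K_I$. We have $U_I=\bigcup_{J\subset I}\fa_{J,+}$.

For an irreducible representation $\sigma$ of $M$ and $\lambda\in\fa_\C$, let $\cI(\sigma,\lambda)$ be the $(\g,K)$-module of the principal series representation $\pi_{\sigma,\lambda}$. It consists of the $K$-finite functions $f\colon K\to H_\sigma$ with $f(kx)=\sigma(x)^{-1}f(k)$ for $x\in M$, and
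\[
(\pi_{\sigma,\lambda}(g)f)(k)=e^{-\scal{\lambda+\rho}{H(g^{-1}k)}}f(\kappa(g^{-1}k)).
\]
Differentiating, we find for $X\in\p$ and $\eta\in\fa$ that
\begin{equation}\label{eq-shift}
(d\pi_{\sigma,\lambda+i\eta}(X)f)(k)=(d\pi_{\sigma,\lambda}(X)f)(k)+i\scal{k\eta}{X}f(k).
\end{equation}
A $K$-type $\gamma$ has multiplicity at most $\dim\gamma$ in $\cI(\sigma,\lambda)$. The Casimir element acts on this module by a scalar in $\scal\lambda\lambda+\R$. The $W$-orbit of $\im\lambda$ is determined by the infinitesimal character, of which it is the \emph{imaginary part}; see \cite[Section 2.2]{BHY}.

We use the following two classical facts.
\begin{enumerate}[(F1)]
\item Every irreducible admissible $(\g,K)$-module embeds in some $\cI(\sigma,\lambda)$. This is Casselman's theorem \cite[Section 3.8]{Wal1}.
\item If $\beta\in S$ and $\scal\lambda\beta\notin\R$, then $\cI(\sigma,\lambda)\simeq\cI(s_\beta\sigma,s_\beta\lambda)$. This is a statement in real rank one: the poles of the standard intertwining operators, and the zeros and poles of the Plancherel density, occur at real parameters. See \cite[Sections 6--7]{KS} and \cite[Chapter 10]{Wal2}.
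\end{enumerate}

\begin{definition}
Let $\pi$ be a unitary representation of $G$, and let $V_\pi$ be its $(\g,K)$-module of smooth $K$-finite vectors. A \emph{dominant model} of $\pi$ is an embedding of $(\g,K)$-modules $V_\pi\subset\cI(\sigma,\lambda)$ with $\im\lambda$ dominant. It is not required to be isometric.
\end{definition}

Every irreducible unitary $\pi$ has a dominant model. Indeed, start from (F1) and apply (F2) as long as some simple root is negative on $\im\lambda$. In any dominant model, $\im\lambda=\nu(\pi)$. Conversely, a unitary representation with a dominant model is admissible, and it is a direct sum of irreducible representations that inherit the model.

\subsection{The action of \texorpdfstring{$G$ on $\p$}{G on p}}\label{sec-cone}

For $g\in G$ and $\xi=k\nu$, with $k\in K$ and $\nu$ dominant, set
\[
g\star\xi=\kappa(gk)\nu,\qquad b(g,\xi)=\scal{\nu}{H(gk)}.
\]
These are well defined. Indeed, if $\nu\in\fa_{I,+}$ then $K\nu\simeq K/K_I=G/P_I$, and $x\mapsto\scal\nu{H(x)}$ is right $K_I$-invariant. They are continuous, because $(k,\nu)\mapsto k\nu$ is a proper surjection.

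Thus $\star$ is an action of $G$ on $\p$, with the same orbits as $K$. This is the action meant in the introduction, and $b$ is the Busemann cocycle. We have $b(k,\xi)=0$ for $k\in K$, and
\begin{equation}\label{eq-cocycle}
b(g_1g_2,\xi)=b(g_1,g_2\star\xi)+b(g_2,\xi),\qquad b(g,t\xi)=t\,b(g,\xi)\quad(t\ge0).
\end{equation}
The differential of $H$ at the identity is the orthogonal projection onto $\fa$. Therefore
\begin{equation}\label{eq-db}
\lim_{s\to0}s^{-1}b(\exp sX,\xi)=\scal X\xi,
\end{equation}
uniformly for $X$ and $\xi$ in compact subsets of $\p$.

\subsection{A uniform version of Nayak's theorem}

Let $T$ be a locally finite endomorphism of a complex vector space $Z$. For $s\in\R$, let $Z^{\ge s}(T)$ be the sum of the generalized eigenspaces of $T$ for the eigenvalues of real part at least $s$. Define $Z^{\le s}(T)$ and $Z^{>s}(T)$ similarly.

If $Z$ is a finite-dimensional Hilbert space, let $D(T)$ be the Hermitian operator whose spectral subspace for $[s,\infty)$ is $Z^{\ge s}(T)$ for every $s$. The orthogonal complement of $Z^{>s}(T)$ is $Z^{\le s}(T^*)$. Hence
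\begin{equation}\label{eq-eigenspace}
\ker(D(T)-s)=Z^{\ge s}(T)\cap Z^{\le s}(T^*).
\end{equation}
Write $T=\re T+i\im T$ with $\re T$ and $\im T$ Hermitian. The convergence in the next lemma is due to Nayak \cite[Theorem 4.1]{Nay}. What matters for us is that the error depends only on $\im T$.

\begin{lemma}\label{lem-matrix}
Suppose that $\dim Z\le n$, and let $\varepsilon$ be the Hilbert--Schmidt norm of $\im T$. Then $\|D(T)-\re T\|\le\varepsilon$, and for $t>0$
\[
\Big\|\frac1{2t}\log\big(e^{tT}e^{tT^*}\big)-D(T)\Big\|\le\frac nt\log(1+2t\varepsilon).
\]
\end{lemma}

\begin{proof}
Choose an orthonormal basis in which $T=\Lambda+U$, where $U$ is strictly upper triangular and $\Lambda$ is diagonal, with entries $\lambda_j$ whose real parts do not increase. Then $D(T)=\re\Lambda$. The matrix $\im U$ is the off-diagonal part of $\im T$, so
\[\|\re U\|_{\mathrm{HS}}=\|\im U\|_{\mathrm{HS}}=\|U\|_{\mathrm{HS}}/\sqrt2\le\varepsilon.\]
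This gives the first inequality.

Put $R(t)=e^{-t\Lambda}e^{tT}$. Then $R'=U(t)R$ and $(R^{-1})'=-R^{-1}U(t)$, where $U(t)$ has entries $e^{-t(\lambda_j-\lambda_k)}U_{jk}$. For $t\ge0$ the matrix $U(t)$ is strictly upper triangular, of norm at most $2\varepsilon$. The series of iterated integrals for $R$ and $R^{-1}$ therefore stop after $n$ terms, and $\|R(t)^{\pm1}\|\le C:=(1+2t\varepsilon)^n$. It follows that
\[
C^{-2}e^{2tD(T)}\le e^{t\Lambda}R(t)R(t)^*e^{t\Lambda^*}=e^{tT}e^{tT^*}\le C^2e^{2tD(T)}.
\]
The second inequality follows because the logarithm is operator monotone.
\end{proof}

\section{The momentum operators of a unitary representation}\label{sec-momentum}

\subsection{Tensor products with finite-dimensional representations}

Let $F$ be a self-adjoint representation. For $\xi\in\p$, let $F^{\ge s}(\xi)$ and $F^{\le s}(\xi)$ be the spectral subspaces of $F(\xi)$ for $[s,\infty)$ and $(-\infty,s]$. If $\nu$ is dominant, then $F^{\ge s}(\nu)$ is stable under $MAN$. Consequently
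\begin{equation}\label{eq-flag}
F(g)\,F^{\ge s}(\xi)=F^{\ge s}(g\star\xi)\qquad(g\in G,\ \xi\in\p).
\end{equation}
We call $F$ \emph{separating} if the $F(X_j)$ are linearly independent. The sum of the adjoint representation and of suitable positive characters of $G$ is separating.

The formula for $T_F$ makes sense on $V\otimes F$ for every $(\g,K)$-module $V$. This operator commutes with the diagonal action of $(\g,K)$, and
\begin{equation}\label{eq-casimir}
2iT_F=\Omega_{V\otimes F}-\Omega_V\otimes1-1\otimes\Omega_F.
\end{equation}
The operator $\Omega_F$ is Hermitian. The representation $F^\theta=F\circ\theta$ is self-adjoint, and $F^\theta(\xi)=-F(\xi)$ for $\xi\in\p$.

If $V=V_\pi$ with $\pi$ unitary and admissible, then on each $K$-isotypic subspace
\begin{equation}\label{eq-adjoint}
\re T_F=-i\sum_jd\pi(X_j)\otimes F(X_j),\quad \im T_F=\sum_ld\pi(Y_l)\otimes F(Y_l),\quad T_F^*=-T_{F^\theta}.
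\end{equation}
We define $D(T_F)$ on $V_\pi\otimes F$ one isotypic subspace at a time. The last identity in \eqref{eq-adjoint} is the key point: it expresses $T_F^*$, and hence $D(T_F)$, in terms of the module structure alone.

\begin{lemma}\label{lem-filtration}
Suppose that $\nu=\im\lambda$ is dominant. View $Z=\cI(\sigma,\lambda)\otimes F$ as a space of functions $K\to H_\sigma\otimes F$. Then
\begin{align*}
Z^{\ge s}(T_F)&=\{f\in Z: f(k)\in H_\sigma\otimes F^{\ge s}(k\nu)\text{ for all }k\},\\
Z^{\le s}(-T_{F^\theta})&=\{f\in Z: f(k)\in H_\sigma\otimes F^{\le s}(k\nu)\text{ for all }k\}.
\end{align*}
\end{lemma}

\begin{proof}
By decomposing $F$ we may assume that $\Omega_F$ is a real scalar. Replacing $f$ by $k\mapsto F(k)^{-1}f(k)$ identifies $Z$ with the module induced from the representation $(\sigma\otimes e^\lambda)\otimes F$ of $MAN$. The right-hand side of the first formula becomes the submodule induced from $(\sigma\otimes e^\lambda)\otimes F^{\ge s}(\nu)$.

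These submodules form a finite filtration of $Z$. Its graded piece of index $s$ is filtered in turn by modules $\cI(\sigma',\lambda+\mu)$, where $\mu$ is an $\fa$-weight of $F$ with $\scal\mu\nu=s$. On such a module, the right-hand side of \eqref{eq-casimir} is a scalar with imaginary part
\[
\im\scal{\lambda+\mu}{\lambda+\mu}-\im\scal\lambda\lambda=2\scal\mu\nu=2s.
\]
So all the eigenvalues of $T_F$ on that graded piece have real part $s$. This proves the first formula. The second is the first one for $F^\theta$ and $-s$.
\end{proof}

\subsection{Commutativity and covariance}

\begin{proposition}\label{prop-momentum}
Let $\pi$ be a unitary representation with a dominant model $V_\pi\subset\cI(\sigma,\lambda)$, and put $\nu=\im\lambda$.
\begin{enumerate}[(a)]
\item For $X\in\p$, multiplication by $k\mapsto\scal{k\nu}X$ preserves $V_\pi$ and extends to a bounded self-adjoint operator $Q_\pi(X)$ on $H_\pi$. These operators commute, and their joint spectrum lies in $K\nu$.
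\item For every self-adjoint $F$ we have $D(T_F)=\sum_jQ_\pi(X_j)\otimes F(X_j)$. In particular, $Q_\pi$ does not depend on the model.
\item The joint spectral measure $E_\pi$ of the $Q_\pi(X)$ satisfies $\pi(g)E_\pi(\Sigma)\pi(g)^{-1}=E_\pi(g\star\Sigma)$ for all $g\in G$ and all Borel sets $\Sigma\subset\p$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\Phi$ be the operator on $Z=\cI(\sigma,\lambda)\otimes F$ of multiplication by
\[k\longmapsto F(k\nu)=\sum_j\scal{k\nu}{X_j}F(X_j).\]
By Lemma~\ref{lem-filtration}, $\Phi$ acts as the scalar $s$ on $Z^{\ge s}(T_F)\cap Z^{\le s}(-T_{F^\theta})$. By \eqref{eq-eigenspace} and \eqref{eq-adjoint}, this intersection contains the $s$-eigenspace of $D(T_F)$ in $V_\pi\otimes F$. These eigenspaces span $V_\pi\otimes F$. So $\Phi$ preserves $V_\pi\otimes F$ and restricts there to $D(T_F)$.

Take $F$ separating. The $F(X_j)$ are Hermitian and linearly independent, so the coefficients of $\Phi$ preserve $V_\pi$ and are symmetric for the inner product of $H_\pi$. They commute, being multiplication operators. They are bounded, because $\sum_jQ_\pi(X_j)^2=\|\nu\|^2$. Every $K$-invariant polynomial $p$ on $\p$ satisfies $p(Q_\pi)=p(\nu)$, and such polynomials separate the $K$-orbits. This proves (a) and (b).

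For (c), keep $F$ separating. To a spectral measure $E$ on $K\nu$, acting on $H_\pi$, attach the spectral subspaces $\mathcal H^{\ge s}(E)\subset H_\pi\otimes F$ of the operator $\int F(\xi)\,dE(\xi)$ for the intervals $[s,\infty)$. They determine this operator, hence its coefficients, hence $E$. When $H_\pi$ is written as a direct integral of spaces $H_\xi$ with respect to $E$, the subspace $\mathcal H^{\ge s}(E)$ is the direct integral of the spaces $H_\xi\otimes F^{\ge s}(\xi)$. So \eqref{eq-flag} gives
\[
(\pi(g)\otimes F(g))\,\mathcal H^{\ge s}(E)=\mathcal H^{\ge s}(E^g),\qquad\text{where }E^g(\Sigma)=\pi(g)E(g^{-1}\star\Sigma)\pi(g)^{-1}.
\]
By (b), $\mathcal H^{\ge s}(E_\pi)$ is the closure of $(V_\pi\otimes F)^{\ge s}(T_F)$. The latter is a $(\g,K)$-submodule of an admissible representation, so its closure is $G$-invariant \cite[Section 3.4]{Wal1}. Therefore $E_\pi^g=E_\pi$.
\end{proof}

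By (c), the joint spectrum is the whole orbit $K\nu$. Together with Lemma~\ref{lem-matrix}, the proposition proves Theorem A(a).

\begin{remark}
The formula of Theorem A does not involve $\fa$ or the positive roots. The description in Proposition~\ref{prop-momentum}(a), with $\nu$ viewed as a linear functional, involves neither $F$ nor the bilinear form. So $Q_\pi$ depends only on $\pi$ and $K$.
\end{remark}

\begin{example}
Let $G=\mathrm{SL}(2,\R)$ with the trace form, $F=\C^2$ and $\lambda=z\rho$. On the subspace of $K$-weight $n$ in $\cI(\sigma,\lambda)\otimes F$, in a suitable basis,
\[
2iT_F=\begin{pmatrix}n-1&z-n\\ z+n&-n-1\end{pmatrix}.
\]
The eigenvalues are $-1\pm z$, and $(1,1)$ is an eigenvector for $-1+z$. If $z=ir$ with $r>0$, the basis is orthonormal and
\[
\re T_F=\frac12\begin{pmatrix}0&r+in\\ r-in&0\end{pmatrix},\qquad D(T_F)=\frac12\begin{pmatrix}0&r\\ r&0\end{pmatrix}.
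\]
Thus the weighted shifts by which $\p$ acts are replaced by unweighted ones. For unitary submodules with $z$ real, such as discrete and complementary series, $Q_\pi=0$.
\end{example}

\subsection{Uniform estimates}

For $\gamma\in\widehat K$, let $e_\gamma$ be the isotypic projection, and let $c_\gamma\ge0$ be the scalar by which $-\sum Y_l^2$ acts on $\gamma$. For a finite set $\Gamma\subset\widehat K$ put $e_\Gamma=\sum_{\gamma\in\Gamma}e_\gamma$. For $\pi$ irreducible and unitary, let $c(\pi)\in\R$ be the eigenvalue of $\Omega$. The next lemma contains Theorem A(b).

\begin{lemma}\label{lem-uniform}
Let $\gamma\in\widehat K$, and let $\pi$ range over the unitary dual $\widehat G$.
\begin{enumerate}[(a)]
\item For fixed $F$, the dimension of the $\gamma$-isotypic subspace of $H_\pi\otimes F$ and the norm of $\im T_F$ on it are bounded independently of $\pi$.
\item There is a constant $C_\gamma$ such that $\|(d\pi(X)-iQ_\pi(X))e_\gamma\|\le C_\gamma\|X\|$ for all $X\in\p$, and such that
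\[
\big|\,\|\nu(\pi)\|-(c_\gamma-c(\pi))^{1/2}\big|\le C_\gamma\quad\text{whenever $\gamma$ occurs in $\pi$.}
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The subspace in (a) lies in $e_\Gamma H_\pi\otimes F$, where $\Gamma$ is the set of constituents of $\gamma\otimes F^*$. So (a) follows from the bound on multiplicities in principal series and from \eqref{eq-adjoint}.

For (b), take $F$ separating. By (a) and Lemma~\ref{lem-matrix}, the operator
\[
D(T_F)-\re T_F=i\sum_j\big(d\pi(X_j)-iQ_\pi(X_j)\big)\otimes F(X_j)
\]
is bounded on each isotypic subspace, uniformly in $\pi$. The space $e_\gamma H_\pi\otimes F$ lies in the sum of a fixed finite number of these subspaces, and the first inequality follows. For a unit vector $v\in e_\gamma H_\pi$ we have
\[\sum_j\|Q_\pi(X_j)v\|^2=\|\nu(\pi)\|^2,\qquad\sum_j\|d\pi(X_j)v\|^2=c_\gamma-c(\pi).\]
The second inequality follows from the first, after enlarging $C_\gamma$.
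\end{proof}

\section{The Mackey embedding into the full C*-algebra}\label{sec-embedding}

\subsection{The momentum operators as multipliers}

Put $\cA=\Cs(G)$. We regard $\cA$ and $\Mult(\cA)$ as algebras of bounded fields of operators indexed by $\widehat G$. A bounded field belongs to $\Mult(\cA)$ if and only if it multiplies $\cA$ into itself on both sides. We write $u_g$ for the unitary multiplier defined by $g\in G$. We write $h(c)$, $Q(X)$, and so on, for the fields $\pi\mapsto h(c(\pi))$ and $\pi\mapsto Q_\pi(X)$.

\begin{proposition}\label{prop-multiplier}
For every $\varphi\in C_b(\p)$, the field $m(\varphi)=\varphi(Q)$ is a multiplier of $\cA$. The morphism $m\colon C_0(\p)\to\Mult(\cA)$ is nondegenerate, and $m(\varphi)e_\gamma\in\cA$ for all $\varphi\in C_0(\p)$ and $\gamma\in\widehat K$.
\end{proposition}

\begin{proof}
In this proof $h$ ranges over $C_c(\R)$.

\emph{Step 1: $h(c)e_\gamma\in\cA$.} The heat semigroup of $\sum X_j^2+\sum Y_l^2$ is given by integrable functions on $G$ \cite{Nel}, and it acts on $e_\gamma H_\pi$ by the scalars $e^{t(c(\pi)-2c_\gamma)}$. So $e^{tc}e_\gamma\in\cA$ for $t>0$. Since $c(\pi)\le c_\gamma$ when $\gamma$ occurs in $\pi$, the claim follows from the Stone--Weierstrass theorem. The elements $h(c)e_\gamma$ have no common kernel in any irreducible representation. Hence the spaces $h(c)e_\gamma\cA$ span a dense subspace of $\cA$ \cite[\S\,2.9]{Dix}.

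\emph{Step 2: for $X\in\g$, the field $d\pi(X)h(c)e_\gamma$ lies in $\cA$.} On a $K$-type $\gamma'$, the norm of $d\pi(X)$ is at most a constant times $(2c_{\gamma'}-c(\pi))^{1/2}$. Moreover $d\pi(X)$ maps the type $\gamma$ into a fixed finite set of types. So the field $d\pi(X)^2h(c)e_\gamma$ is bounded. By Taylor's formula, $d\pi(X)h(c)e_\gamma$ is then the norm limit of $s^{-1}(u_{\exp sX}-1)h(c)e_\gamma$ as $s\to0$.

\emph{Step 3: $h(c)Q(X)e_\gamma\in\cA$.} We may assume $h\ge0$. Take $F$ separating, and let $\tilde e\in\Mult(\cA)\otimes\End F$ be an isotypic projection for the diagonal action of $K$. We have $\tilde e=(e_\Gamma\otimes1)\tilde e$ for some finite $\Gamma$. So by Step 2 the field $a=h(c)T_F\tilde e$ lies in $\cA\otimes\End F$. By functional calculus, so does $\frac1{2t}\log(e^{ta}e^{ta^*})$. By Lemmas~\ref{lem-matrix} and \ref{lem-uniform}(a), these fields converge \emph{uniformly on $\widehat G$} to $h(c)D(T_F)\tilde e$, which therefore lies in $\cA\otimes\End F$. The projection $e_\gamma\otimes1$ is dominated by a finite sum of projections $\tilde e$. The claim now follows from Proposition~\ref{prop-momentum}(b), by taking coefficients.

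\emph{Step 4.} By $K$-covariance, $Q(X)$ maps the type $\gamma$ into the types occurring in $\p\otimes\gamma$. Taking products, we deduce from Steps 1 and 3 that $p(Q)h(c)e_\gamma\in\cA$ for every polynomial $p$ on $\p$. By Lemma~\ref{lem-uniform}(b), $\nu(\pi)$ is bounded on the set where $h(c)e_\gamma\ne0$. Polynomial approximation therefore gives $m(\varphi)h(c)e_\gamma\in\cA$ for all $\varphi\in C_b(\p)$.

By the density statement in Step 1, we get $m(\varphi)\cA\subset\cA$. Taking adjoints, $m(\varphi)$ is a multiplier. If $\varphi=1$ on a large enough ball, then $m(\varphi)h(c)e_\gamma=h(c)e_\gamma$, so $m$ is nondegenerate. Finally, let $\varphi$ have compact support. By Lemma~\ref{lem-uniform}(b), $c$ is bounded on the set where $m(\varphi)e_\gamma\ne0$. So $m(\varphi)e_\gamma=m(\varphi)h(c)e_\gamma\in\cA$ for a suitable $h$.
\end{proof}

Proposition~\ref{prop-momentum}(c) says that
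\begin{equation}\label{eq-equivariance}
u_g\,m(\varphi)\,u_g^{-1}=m\big(\varphi(g^{-1}\star\cdot)\big).
\end{equation}
This completes the proof of Theorem A. We record two consequences for later use. By nondegeneracy, $m$ turns bounded, locally uniform convergence in $C_b(\p)$ into strict convergence. And $\pi(m(\varphi))=\varphi(Q_\pi)$ for every $\pi$ with a dominant model, irreducible or not.

\subsection{The embedding and parabolic induction}

Identify $\Cs(G_0)$ with $C_0(\p)\rtimes K$, so that $X\in\p$ corresponds to the multiplier $e^{i\scal X\cdot}$. By \eqref{eq-equivariance}, the pair $(m,u|_K)$ integrates to a morphism $\alpha\colon\Cs(G_0)\to\Mult(\cA)$. Products of an element of $C_0(\p)$ and a $K$-finite function on $K$ span a dense subspace of the crossed product. So by Proposition~\ref{prop-multiplier}, $\alpha$ takes its values in $\cA$, and the spaces $m(\varphi)e_\gamma\cA$ with $\varphi\in C_0(\p)$ span a dense subspace of $\cA$.

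We realize representations induced from $P_I$ in the compact picture, on $K_I$-equivariant functions on $K$. Let $\mathrm{pr}_I$ be the orthogonal projection of $\p$ onto $\p\cap\mathfrak l_I$.

\begin{lemma}\label{lem-induction}
Let $\tau$ be an irreducible unitary representation of $L_I$, and suppose that $\nu=\nu(\tau)$ is dominant for $G$. Then $\pi=\Ind_{P_I}^G\tau$ has a dominant model with $\im\lambda=\nu$, and
\[
(Q_\pi(X)f)(k)=Q_\tau\big(\mathrm{pr}_I(k^{-1}X)\big)f(k).
\]
\end{lemma}

\begin{proof}
Choose a dominant model $V_\tau\subset\cI^{L_I}(\sigma,\lambda)$ for the group $L_I$. By induction in stages, the map that sends $f$ to $k\mapsto f(k)(e)$ embeds $V_\pi$ in $\cI(\sigma,\lambda)$. This is a dominant model. For $w\in V_\tau$ we have $(Q_\tau(Y)w)(e)=\scal\nu Yw(e)$. Since $\scal\nu{\mathrm{pr}_I(k^{-1}X)}=\scal{k\nu}X$, both sides of the formula become multiplication by $\scal{k\nu}X$ in this model.
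\end{proof}

For a unitary representation $\tau$ of $M_I$ and $\nu\in\fa_I$, the representations in Theorem B are
\[
\pi_{I,\tau,\nu}=\Ind_{P_I}^G(\tau\otimes e^{i\nu}\otimes1),\qquad\varrho_{I,\tau,\nu}=\Ind_{K_I\ltimes\p}^{G_0}(\tau|_{K_I}\otimes e^{i\nu}).
\]
Both act on $L^2(K,H_\tau)^{K_I}$, and they agree on $K$. In the second one, $X\in\p$ acts as multiplication by $e^{i\scal{k\nu}X}$.

\begin{proof}[Proof of Theorem B(a)]
Suppose that $\tau$ is irreducible with real infinitesimal character and that $\nu\in\fa_I$ is dominant. The joint spectrum of the momentum operators of $\tau\otimes e^{i\nu}$ is the single point $\nu$. By Lemma~\ref{lem-induction}, the operator $Q(X)$ of $\pi_{I,\tau,\nu}$ is multiplication by $\scal{k\nu}X$. Thus $\pi_{I,\tau,\nu}\circ\alpha=\varrho_{I,\tau,\nu}$.

Now take $I=\varnothing$. The representations $\pi_{\varnothing,\sigma,\nu}$ are tempered. For fixed $\nu$, the $\varrho_{\varnothing,\sigma,\nu}$ add up, with multiplicities, to the faithful representation of $C(K\nu)\rtimes K$ on $L^2(K)$. As $\nu$ ranges over the dominant chamber they form a faithful family for $\Cs(G_0)$. So $\alpha_{\mathrm r}$, and hence $\alpha$, is injective.
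\end{proof}

\subsection{Rescaling automorphisms}

For $t\ge0$ and $g\in G$, set
\begin{equation}\label{eq-twist}
u^t_g=u_g\,m\big(e^{i(t-1)b(g,\cdot)}\big).
\end{equation}
By \eqref{eq-cocycle} and \eqref{eq-equivariance}, $g\mapsto u^t_g$ is a homomorphism from $G$ to the unitary group of $\Mult(\cA)$. It agrees with $u$ on $K$, and it is strictly continuous in $(t,g)$. It therefore integrates to a nondegenerate morphism $\delta_t\colon\cA\to\Mult(\cA)$, which we extend to multipliers.

\begin{proof}[Proof of Theorem B(b)]
Let $\pi$ have a dominant model $V_\pi\subset\cI(\sigma,\lambda)$, with $\nu=\im\lambda$. The representation $\pi^t=\pi\circ\delta_t$ agrees with $\pi$ on $K$, so it is admissible and has the same $K$-finite vectors. By \eqref{eq-db},
\begin{equation}\label{eq-jordan}
d\pi^t(X)=d\pi(X)+i(t-1)Q_\pi(X)\qquad(X\in\p).
\end{equation}
By \eqref{eq-shift}, the same inclusion map is then a dominant model of $\pi^t$ in $\cI(\sigma,\re\lambda+it\nu)$. So $Q_{\pi^t}=tQ_\pi$. Letting $\pi$ range over $\widehat G$, we obtain
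\begin{equation}\label{eq-scaling}
\delta_t(m(\varphi))=m(\varphi(t\,\cdot)).
\end{equation}
Together with the homogeneity of $b$, this gives $\delta_t(u^s_g)=u^{ts}_g$. In other words, $\delta_t\delta_s=\delta_{ts}$.

For $t>0$, $\varphi\in C_0(\p)$ and $a\in\cA$ we have
\[\delta_t(m(\varphi)e_\gamma a)=m(\varphi(t\,\cdot))e_\gamma\,\delta_t(a).\]
Here $m(\varphi(t\,\cdot))e_\gamma$ lies in $\cA$ and is norm-continuous in $t$, while $\delta_t(a)$ is bounded and strictly continuous. So the product lies in $\cA$ and is norm-continuous in $t$. Since the elements $m(\varphi)e_\gamma a$ span a dense subspace, $(\delta_t)_{t>0}$ is a continuous group of automorphisms of $\cA$.

Apply the first paragraph to the model of $\pi_{I,\tau,\nu}$ constructed in Lemma~\ref{lem-induction}. The same map is a model of $\pi_{I,\tau,t\nu}$ in $\cI(\sigma,\re\lambda+it\nu)$. Hence $\pi_{I,\tau,\nu}\circ\delta_t=\pi_{I,\tau,t\nu}$.

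Finally, by results of Harish-Chandra and Langlands, every irreducible tempered representation is a summand of some $\pi_{I,\tau,\nu}$ with $\tau$ in the discrete series. Such a $\tau$ has real infinitesimal character. (See \cite[Section 2.2]{BHY} for both facts.) The class of $\pi_{I,\tau,\nu}$ depends only on the conjugacy class of $(L_I,\tau\otimes e^{i\nu})$, so we may take $\nu$ dominant. Then $\pi_{I,\tau,t\nu}$ is tempered for all $t>0$. Thus the $\delta_t$ preserve the tempered dual, and they descend to $\Csr(G)$.
\end{proof}

\begin{remark}
For $t=0$, equation \eqref{eq-jordan} reads $d\pi(X)=d\pi^0(X)+iQ_\pi(X)$. Here $\pi^0$ is a unitary representation of $G$ with real infinitesimal character. This is an analogue, for unitary representations, of splitting off the hyperbolic part in the Jordan decomposition of an element of $\g$.
\end{remark}

\subsection{The deformation to the motion group}\label{sec-deformation}

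Write the elements of $G_0$ as products $X\cdot k$ with $X\in\p$ and $k\in K$. For $f\in C_c^\infty(G_0)$ and $0<s\le1$, put
\[
q_s(f)=\int_{\p\times K}f(X\cdot k)\,u_{\exp(sX)k}\,dX\,dk.
\]
Since $(X,k)\mapsto\exp(X)k$ is a diffeomorphism, $q_s(f)$ is a test function on $G$. Its support stays in a fixed compact set, and in these coordinates each derivative costs at most a factor $s^{-1}$. Hence $\|\Omega\,q_s(f)\|_{L^1}\le Cs^{-2}$ for a constant $C$ depending on $f$. It follows that
\begin{equation}\label{eq-decay}
|c(\pi)|\,\|\pi(q_s(f))\|\le Cs^{-2}\qquad(\pi\in\widehat G).
\end{equation}

\begin{proof}[Proof of Theorem B(c)]
We must show that $a_s=\delta_{1/s}(q_s(f))$ converges to $\alpha(f)$ in norm. Both elements have norm at most $\|f\|_{L^1}$, so we may assume that $f$ is right $K$-finite. Then $q_s(f)$, $a_s$ and $\alpha(f)$ are fixed by right multiplication by some $e_\Gamma$.

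By \eqref{eq-twist} and \eqref{eq-db}, the unitaries $\delta_{1/s}(u_{\exp(sX)k})$ converge strictly to $m(e^{i\scal X\cdot})u_k$. So $a_s\to\alpha(f)$ strictly. Let $\chi\in C_c(\p)$ be $K$-invariant, with $0\le\chi\le1$ and $\chi=1$ on the ball of radius $R$. The multiplier $m(\chi)$ is central and $m(\chi)e_\Gamma\in\cA$. Therefore $a_sm(\chi)\to\alpha(f)m(\chi)$ in norm.

It remains to bound the tails. By \eqref{eq-scaling},
\[
\|a_s(1-m(\chi))\|=\|q_s(f)(1-m(\chi(s\,\cdot)))\|\le\sup\|\pi(q_s(f))\|,
\]
where the supremum is over the $\pi$ that contain a type in $\Gamma$ and satisfy $\|\nu(\pi)\|\ge R/s$. For $R$ large, Lemma~\ref{lem-uniform}(b) gives $|c(\pi)|\ge R^2/(2s^2)$ for all such $\pi$. By \eqref{eq-decay} the supremum is at most $2C/R^2$. The same bound holds for the strict limit $\alpha(f)(1-m(\chi))$. Hence $\limsup\|a_s-\alpha(f)\|\le4C/R^2$, and $R$ is arbitrary.
\end{proof}

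\begin{remark}
The maps $q_s$ define the Connes--Higson asymptotic morphism of the deformation from $G_0$ to $G$. Its effect on $K$-theory is the Connes--Kasparov assembly map (\cite[Section 4]{BCH}, \cite[Section II.10]{Con}). By Theorem B(c) it is asymptotic to the family of morphisms $\delta_s\circ\alpha$, each of which is homotopic to $\alpha$. So $\alpha$ induces the assembly map for the full C*-algebra. By \cite{CEN}, $\alpha_{\mathrm r}$ is an isomorphism in $K$-theory.
\end{remark}

\section{Mackey's machine, and uniqueness}\label{sec-machine}

\subsection{Systems of imprimitivity on flag manifolds}

We use the imprimitivity theorem \cite{Mac58} in the following form. A unitary representation of $G$ together with a covariant spectral measure on $G/P_I$ is equivalent to some $\Ind_{P_I}^G\tau$ together with its \emph{canonical} spectral measure, which is given by multiplication operators. Here $\tau$ is a unitary representation of $P_I$. The operators that intertwine two such pairs correspond to the operators that intertwine the inducing representations.

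The same representation may be induced from $P_I$ in several ways, and we need a way of telling them apart. Let $d=\dim\fn_I$, and let $F_I$ be the subrepresentation of $\bigwedge^d\g_\C$ generated by the $P_I$-stable line $\ell=\bigwedge^d\fn_{I,\C}$. It is self-adjoint. The $\fa$-weight $\omega$ of $\ell$ is orthogonal to $I$ and strictly positive on $S\setminus I$.

The space $F_I$ is generated from $\ell$ by the nilradical opposite to $\fn_I$. So for $\nu\in U_I$ the largest eigenvalue of $F_I(k\nu)$ is $\scal\omega\nu$, and its eigenspace is the line $F_I(k)\ell$. Note also that $k\nu\mapsto kP_I$ is a well-defined, continuous, $G$-equivariant map from the open set $KU_I\subset\p$ to $G/P_I$.

\begin{lemma}\label{lem-imprimitivity}
Let $\pi$ be an irreducible unitary representation with $\nu=\nu(\pi)\in U_I$. Let $E'$ be any spectral measure on $K\nu$ that is $G$-covariant for $\pi$. Let $p'$ be the spectral projection of $\int F_I(\xi)\,dE'(\xi)$ for the eigenvalue $\scal\omega\nu$.
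\begin{enumerate}[(a)]
\item There is an irreducible unitary representation $\tau$ of $L_I$ and an equivalence $\pi\simeq\Ind_{P_I}^G\tau$ under which the image of $E'$ on $G/P_I$ is the canonical spectral measure. Moreover $\nu(\tau)\in W\nu$.
\item The space $p'(V_\pi\otimes F_I)$ is nonzero and stable under $T_{F_I}$. All the eigenvalues of $T_{F_I}$ on it have real part $\scal\omega{\nu(\tau)}$.
\item If $\scal\omega{\nu(\tau)}=\scal\omega\nu$, then $\nu(\tau)=\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
The imprimitivity theorem gives an irreducible unitary representation $\tau$ of $P_I$. We show that $N_I$ acts trivially, by Mautner's argument. Since $\pi$ is admissible, Frobenius reciprocity shows that the $K_I$-isotypic subspaces of $\tau$ are finite-dimensional. The group $A_I$ preserves them, so it has an eigenvector $v$. For $n\in N_I$ and $a\in A_I$ we have
\[\|\tau(n)v-v\|=\|\tau(a^{-1}na)v-v\|,\]
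and $a^{-1}na$ can be made arbitrarily close to the identity. So $v$ is fixed by the normal subgroup $N_I$. By irreducibility, $N_I$ acts trivially.

Choose a dominant model $V_\tau\subset\cI^{L_I}(\sigma,\lambda)$ for $L_I$. By induction in stages, $V_\pi$ embeds in $\cI(\sigma,\lambda)$. Hence $\nu(\tau)=\im\lambda$ lies in $W\nu$. This proves (a).

The range of $p'$ consists of the functions $f$ with $f(k)\in H_\tau\otimes F_I(k)\ell$. This is a nonzero subrepresentation of $\pi\otimes F_I$, isomorphic to $\Ind_{P_I}^G(\tau\otimes\ell)$. Its $(\g,K)$-module embeds in $\cI(\sigma\otimes\ell,\lambda+\omega)$. Now (b) follows from \eqref{eq-casimir}, as in the proof of Lemma~\ref{lem-filtration}.

For (c), recall that $\nu(\tau)$ is nonnegative on $I$. If it is not dominant for $G$, then $\scal{\nu(\tau)}\beta<0$ for some $\beta\in S\setminus I$. In that case
\[\scal\omega{\nu(\tau)}<\scal\omega{s_\beta\nu(\tau)}\le\scal\omega\nu,\]
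where the last inequality holds because $\omega$ and $\nu$ are dominant. So under the hypothesis of (c), $\nu(\tau)$ is dominant, and therefore equal to $\nu$.
\end{proof}

\subsection{The local structure of the full C*-algebra}

The $K$-invariant functions $\varphi\in C_0(\p)$ give central multipliers $m(\varphi)$, which act in $\pi$ by the scalar $\varphi(\nu(\pi))$. So the map $\pi\mapsto\nu(\pi)$ is continuous on $\widehat G$, and $\Cs(G;U_I)$ is the closed span of $m(C_0(KU_I))\cA$.

\begin{proof}[Proof of Theorem D]
Let $\pi$ be irreducible with $\nu=\nu(\pi)\in U_I$, and apply Lemma~\ref{lem-imprimitivity} to $E'=E_\pi$. By Proposition~\ref{prop-momentum}(b), $p'$ is the projection onto the top eigenspace of $D(T_{F_I})$. On that space the eigenvalues of $T_{F_I}$ have real part $\scal\omega\nu$. So $\pi\simeq\Ind_{P_I}^G\tau$ with $\nu(\tau)=\nu$.

Conversely, let $\tau$ be an irreducible unitary representation of $L_I$ with $\nu(\tau)\in U_I$, and put $\pi=\Ind_{P_I}^G\tau$. The joint spectrum $K_I\nu(\tau)$ of $Q_\tau$ lies over the base point of $G/P_I$. By Lemma~\ref{lem-induction} we conclude that
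\begin{equation}\label{eq-canonical}
\text{the image of $E_\pi$ on $G/P_I$ is the canonical spectral measure of $\Ind_{P_I}^G\tau$.}
\end{equation}
Every $G$-intertwining operator also intertwines the actions of the multipliers $m(\varphi)$. So by the imprimitivity theorem, $\pi$ is irreducible and determines $\tau$. Thus induction is a bijection from the spectrum of $\Cs(L_I;U_I)$ onto that of $J=\Cs(G;U_I)$.

The nondegenerate morphism $m\colon C_0(KU_I)\to\Mult(J)$ extends to bounded continuous functions on $KU_I$, and in particular to those pulled back from $G/P_I$. By \eqref{eq-equivariance} we obtain a morphism
\[
\Psi\colon C(G/P_I)\rtimes G\longrightarrow\Mult(J).
\]
Its image contains the image of $\cA$, and hence contains $J$ as an ideal. So $J$ is a subquotient of $C(G/P_I)\rtimes G$.

By Green's imprimitivity theorem \cite{Gre}, this crossed product is Morita equivalent to $\Cs(P_I)$, and the equivalence implements Mackey's correspondence. Under the Rieffel correspondence \cite[Section 3.3]{RW}, $J$ is Morita equivalent to a subquotient of $\Cs(P_I)$. By the first two paragraphs, the spectrum of this subquotient is the set of irreducible $\tau$ that are trivial on $N_I$ and satisfy $\nu(\tau)\in U_I$. A subquotient is determined up to isomorphism by its spectrum, so this one is $\Cs(L_I;U_I)$.
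\end{proof}

\subsection{The uniqueness theorem}

\begin{proof}[Proof of Theorem C]
Fix an irreducible representation $\pi$ of $\mathcal B$, and let $I$ be such that $\nu=\nu(\pi)\in\fa_{I,+}$. For $t>0$, the representation $\pi^t=\pi\circ\delta_t$ is an irreducible representation of $\mathcal B$ on $H_\pi$. It agrees with $\pi$ on $K$, and $\nu(\pi^t)=t\nu$.

By (i), $\pi^t\circ m'$ defines a covariant spectral measure $E'_t$ on the orbit $Kt\nu$. Let $\tau_t$ and $p'_t$ be given by Lemma~\ref{lem-imprimitivity}, and let $T_t$ be the operator $T_{F_I}$ for $\pi^t$.

The projections $p'_t$ commute with the diagonal action of $K$, and they are strongly continuous in $t$. To see the continuity, choose $\psi\in C_0(\p)\otimes\End F_I$ whose value at $kt\nu$ is the projection onto $F_I(k)\ell$, for all $t$ in a given compact interval of $(0,\infty)$. On that interval, $p'_t$ is the image of $\psi$ under $\pi\circ\delta_t\circ m'$, and $\delta_t$ is continuous in $t$.

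Fix a $K$-isotypic subspace of $H_\pi\otimes F_I$ on which $p'_1\ne0$, and take traces on it. The rank $r>0$ of $p'_t$ on this subspace does not depend on $t$. By Lemma~\ref{lem-imprimitivity}(b),
\[
\re\tr(p'_tT_t)=r\scal\omega{\nu(\tau_t)}.
\]
The left-hand side is continuous in $t$, by \eqref{eq-jordan}. By Lemma~\ref{lem-imprimitivity}(a), $t^{-1}\scal\omega{\nu(\tau_t)}$ lies in the finite set $\scal\omega{W\nu}$. It is therefore constant, equal to $\scal\omega{\nu(\tau_1)}$.

On the other hand, by (ii) and \eqref{eq-adjoint}, the difference $\re T_t-\int F_I(\xi)\,dE'_t(\xi)$ stays bounded on our subspace as $t\to\infty$. Hence
\[
\re\tr(p'_tT_t)=\tr(p'_t\re T_t)=rt\scal\omega\nu+O(1).
\]
Comparing the two expressions gives $\scal\omega{\nu(\tau_1)}=\scal\omega\nu$. So $\nu(\tau_1)=\nu$ by Lemma~\ref{lem-imprimitivity}(c).

By \eqref{eq-canonical}, $E_\pi$ and $E'_1$ now have the same image on $G/P_I$. Since $\nu\in\fa_{I,+}$, the map $K\nu\to G/P_I$ is a bijection, so $E_\pi=E'_1$. This holds for every irreducible $\pi$, and therefore $m'=m$.
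\end{proof}

\section{Further remarks on the Mackey bijection}\label{sec-remarks}

\subsection{Comparison with the earlier embeddings}

Suppose that $G$ is the group of real points of a connected reductive group, as in \cite{AC}. Let $\tau$ be tempered and irreducible, with real infinitesimal character. For an arbitrary $\nu\in\fa_I$, conjugation by an element of $K$ takes $(L_I,\tau\otimes e^{i\nu})$ to a standard pair with dominant parameter. This changes neither $\pi_{I,\tau,\nu}$ nor $\varrho_{I,\tau,\nu}$ up to equivalence. So Theorem B(a) gives
\[\pi_{I,\tau,\nu}\circ\alpha_{\mathrm r}\simeq\varrho_{I,\tau,\nu}\qquad\text{for all }\nu\in\fa_I.\]
This is the only property of the embedding that is used in \cite[Sections 1--3]{AC}. Thus $\alpha_{\mathrm r}$ is a stratified equivalence morphism for both filtrations considered there.

It also follows that the Mackey bijection can be described without reference to parabolic induction. It matches an irreducible tempered representation $\pi$ with the representation of $G_0$ generated by the lowest $K$-types of $\pi$, where $X\in\p$ acts by $e^{iQ_\pi(X)}$.

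For $\nu\in\fa_{I,+}$, the equality in Theorem B(a) is the property that defines the local embeddings of \cite[Lemma 5.4.3]{BHY}. So $\alpha_{\mathrm r}$ induces exactly those embeddings on the subquotients. In the notation of \cite[Section 4]{AC}, every $\mathscr B_I$ is the identity. This is consistent with the closing remark of \cite{AC}, which concerns the particular construction of \cite{CHR}.

\subsection{Spectrum-preserving morphisms}

A morphism $f\colon\mathcal B_1\to\mathcal B_2$ is \emph{spectrum-preserving} if, for each primitive ideal $J$ of $\mathcal B_2$, the ideal $f^{-1}(J)$ lies in a unique primitive ideal $\phi(J)$, and if the map $\phi$ is bijective. Baum and Nistor proved that $\phi$ is a homeomorphism for algebras of finite type \cite{BN}. Afgoustidis and Clare ask whether this also holds for C*-algebras \cite[Section 3]{AC}. It does, so their piecewise homeomorphism theorem is a formal consequence of their stratified equivalence theorem.

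\begin{proposition}
A spectrum-preserving morphism of C*-algebras induces a homeomorphism between the primitive ideal spaces.
\end{proposition}

\begin{proof}
A closed ideal is the intersection of the primitive ideals that contain it, so $\phi(J)=f^{-1}(J)$. Thus $\phi(J)$ contains a closed ideal $J_1\subset\mathcal B_1$ if and only if $J$ contains $f(J_1)$. This shows that $\phi$ is continuous.

Now let $J_2\subset\mathcal B_2$ be a closed ideal. The map $\phi$ sends the hull of $J_2$ into the hull of $f^{-1}(J_2)$, and we claim that it does so surjectively. An irreducible representation $\varrho$ of $\mathcal B_1/f^{-1}(J_2)$ is contained in the restriction of an irreducible representation $\pi$ of the larger algebra $\mathcal B_2/J_2$ \cite[Proposition 2.10.2]{Dix}. Then $f^{-1}(\ker\pi)\subset\ker\varrho$, so $\ker\varrho=\phi(\ker\pi)$. Hence $\phi$ is a closed map.
\end{proof}

\begin{thebibliography}{Mac75}

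\bibitem[Afg]{Afg} A. Afgoustidis, \emph{On the analogy between real reductive groups and Cartan motion groups: the Mackey--Higson bijection}, Camb. J. Math. 9 (2021), 551--575.

\bibitem[AC]{AC} A. Afgoustidis and P. Clare, \emph{The Mackey bijection as a stratified equivalence}, arXiv:2602.22798.

\bibitem[BCH]{BCH} P. Baum, A. Connes and N. Higson, \emph{Classifying space for proper actions and $K$-theory of group C*-algebras}, Contemp. Math. 167 (1994), 240--291.

\bibitem[BN]{BN} P. Baum and V. Nistor, \emph{Periodic cyclic homology of Iwahori--Hecke algebras}, $K$-Theory 27 (2002), 329--357.

\bibitem[BHY]{BHY} J. Bradd, N. Higson and R. Yuncken, \emph{Operator $K$-theory and tempiric representations}, arXiv:2412.18924.

\bibitem[CEN]{CEN} J. Chabert, S. Echterhoff and R. Nest, \emph{The Connes--Kasparov conjecture for almost connected groups and for linear $p$-adic groups}, Publ. Math. IH\'ES 97 (2003), 239--278.

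\bibitem[CHR]{CHR} P. Clare, N. Higson and A. Rom\'an, \emph{A Mackey embedding for reduced C*-algebras of real reductive groups}, arXiv:2508.02504.

\bibitem[Con]{Con} A. Connes, \emph{Noncommutative geometry}, Academic Press, 1994.

\bibitem[Dix]{Dix} J. Dixmier, \emph{C*-algebras}, North-Holland, 1977.

\bibitem[GE]{GE} Y. Gaudillot-Estrada, \emph{On the algebraic Mackey deformation}, arXiv:2611.16002.

\bibitem[Gre]{Gre} P. Green, \emph{The local structure of twisted covariance algebras}, Acta Math. 140 (1978), 191--250.

\bibitem[Hig]{Hig} N. Higson, \emph{The Mackey analogy and $K$-theory}, Contemp. Math. 449 (2008), 149--172.

\bibitem[HR]{HR} N. Higson and A. Rom\'an, \emph{The Mackey bijection for complex reductive groups and continuous fields of reduced group C*-algebras}, Represent. Theory 24 (2020), 580--602.

\bibitem[HT]{HT} H. Huang and T.-Y. Tam, \emph{Extensions of Yamamoto--Nayak's theorem}, Linear Algebra Appl. (2024).

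\bibitem[Kn86]{Kn86} A. W. Knapp, \emph{Representation theory of semisimple groups}, Princeton University Press, 1986.

\bibitem[Kn02]{Kn02} A. W. Knapp, \emph{Lie groups beyond an introduction}, second edition, Birkh\"auser, 2002.

\bibitem[KS]{KS} A. W. Knapp and E. M. Stein, \emph{Intertwining operators for semisimple groups, II}, Invent. Math. 60 (1980), 9--84.

\bibitem[Kos]{Kos} B. Kostant, \emph{On the tensor product of a finite and an infinite dimensional representation}, J. Funct. Anal. 20 (1975), 257--285.

\bibitem[Mac58]{Mac58} G. W. Mackey, \emph{Unitary representations of group extensions, I}, Acta Math. 99 (1958), 265--311.

\bibitem[Mac75]{Mac75} G. W. Mackey, \emph{On the analogy between semisimple Lie groups and certain related semi-direct product groups}, in Lie groups and their representations (Budapest, 1971), Halsted, 1975, 339--363.

\bibitem[Nay]{Nay} S. Nayak, \emph{A stronger form of Yamamoto's theorem on singular values}, Linear Algebra Appl. 679 (2023); arXiv:2303.01252.

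\bibitem[Nel]{Nel} E. Nelson, \emph{Analytic vectors}, Ann. of Math. 70 (1959), 572--615.

\bibitem[RW]{RW} I. Raeburn and D. P. Williams, \emph{Morita equivalence and continuous-trace C*-algebras}, American Mathematical Society, 1998.

\bibitem[Vog]{Vog} D. A. Vogan, \emph{A Langlands classification for unitary representations}, Adv. Stud. Pure Math. 26 (2000), 299--324.

\bibitem[Wal1]{Wal1} N. R. Wallach, \emph{Real reductive groups I}, Academic Press, 1988.

\bibitem[Wal2]{Wal2} N. R. Wallach, \emph{Real reductive groups II}, Academic Press, 1992.

\end{thebibliography}

\end{document}
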